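# Eigenspace posets of reflection groups are shellable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the poset of ζ-eigenspaces of every finite complex reflection group is shellable. We also prove, without the Shephard–Todd classification, that the poset of ζ-eigenspaces of every reflection coset is homotopy Cohen–Macaulay.

## 1. Known and new results

Let $G\subset GL(V)$ be a finite complex reflection group, with $\dim V=n$. Let $\gamma\in GL(V)$ have finite order and normalise $G$, and let $\zeta$ be a root of unity. Write $V(x,\zeta)$ for the $\zeta$-eigenspace of $x$. Let
$$\mathcal S_\zeta(\gamma G)=\{V(x,\zeta):x\in\gamma G\},$$
ordered by reverse inclusion. A hat means that new least and greatest elements are adjoined.

A poset is *homotopy Cohen–Macaulay* if, in its order complex, the link $\Lambda$ of every face (including the empty face) is $(\dim\Lambda-1)$-connected. For pure posets,

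$$\text{CL-shellable}\Rightarrow\text{shellable}\Rightarrow\text{homotopy Cohen–Macaulay}\Rightarrow\text{Cohen–Macaulay over }\mathbb Z .$$

The study of these posets was proposed by Lehrer and Taylor [LT]. The best previous results that I know are the following.

* Koonin [K1] proved that $\mathcal S_\zeta(G)$ is Cohen–Macaulay over $\mathbb Z$, using the classification and machine computation of homology. He treated cosets of $G(r,p,n)$ in [K2]. Whether the same holds for all reflection cosets is left open at the end of [K1].
* Miller [M, Theorem 1.1] proved that $\widehat{\mathcal S_\zeta(G)}$ is CL-shellable for all irreducible $G$ other than the Weyl groups $E_6,E_7,E_8$. His Question A asks whether, for all $G$, the poset is homotopy Cohen–Macaulay (weak version) or CL-shellable (strong version).
* Douvropoulos and Josuat-Vergès [DJ] proved that the poset of parabolic cosets of a finite Coxeter group is Cohen–Macaulay. This is a special case of the coset problem (see Corollary 3.1).

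**Theorem A.** *For every reflection coset $\gamma G$ and every $\zeta$, the poset $\mathcal S_\zeta(\gamma G)$ is homotopy Cohen–Macaulay.*

**Theorem B.** *For every finite complex reflection group $G$ and every $\zeta$, the order complex of $\mathcal S_\zeta(G)$ is shellable. Moreover $\widehat{\mathcal S_\zeta(G)}$ is CL-shellable, except possibly when $\zeta=\pm i$ and $G$ has an irreducible factor of type $E_8$.*

Theorem A answers Koonin's question and the weak version of Miller's question, and its proof is case-free. Theorem B settles shellability for all reflection groups. It also proves Miller's strong version for all irreducible groups, apart from one poset. For that poset, $\mathcal S_i(E_8)$, we construct a shelling but do not decide whether a CL-shelling exists. None of the new arguments uses a computer.

**Conventions.** From now on $P$ is the set $\mathcal S_\zeta(\gamma G)$ ordered by *inclusion*; this does not change the order complex. We write $\mathcal E$ for the set of maximal eigenspaces. Put $C=\zeta^{-1}\gamma G$, so that $P=\{\operatorname{Fix}x:x\in C\}$.

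## 2. The structure of $P$

A *flat* of a subspace $X$ is an intersection of $X$ with a possibly empty set of reflecting hyperplanes. The flats of $X$ form a geometric lattice $\mathcal L(X)$ under reverse inclusion.

By Steinberg's theorem [LT, §9.7], the pointwise stabiliser $G_X$ is generated by reflections. Hence $\operatorname{Fix}G_X$ is the smallest flat of $V$ containing $X$, and $\operatorname{Fix}g\in\mathcal L(V)$ for $g\in G$.

**Lemma 2.1.** *If $V^G=0$, then $\operatorname{Fix}x=0$ for some $x\in C$.*

*Proof.* The invariants in $\bigwedge^kV$ of a reflection with hyperplane $H$ are $\bigwedge^kH$. So $(\bigwedge^kV)^G=\bigwedge^k(V^G)=0$ for $k>0$. For $x\in C$,
$$\frac1{|G|}\sum_{g\in G}\det(1-xg)=\sum_k(-1)^k\operatorname{tr}\big(x\mid(\textstyle\bigwedge^kV)^G\big)=1 .$$
Thus some $\det(1-xg)$ is nonzero. ∎

Part (a) below is due to Springer [S]. Part (b) is contained in [K1, Theorem 3.1], and for groups in [M, Theorem 1.2], where it is proved case by case. We include proofs to make Theorem A independent of the classification.

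**Proposition 2.2.**

(a) *All members of $\mathcal E$ have the same dimension $a$, and their union $Z$ is the zero set of $n-a$ polynomials.*

(b) *$P$ is closed under intersection. For $X\in P$, the members of $P$ contained in $X$ are exactly the flats of $X$.*

*Proof.* (a) Choose basic invariants $f_1,\dots,f_n$ with $f_j\circ x=\varepsilon_jf_j$ for $x\in C$. Let $a$ be the number of $j$ with $\varepsilon_j=1$. Fix $x\in C$. A vector $v$ lies in $Z$ if and only if $xv\in Gv$. Invariants separate orbits, so this holds if and only if $f_j(v)=0$ whenever $\varepsilon_j\ne1$.

Every component of $Z$ therefore has dimension at least $a$. The other $a$ invariants vanish simultaneously on $Z$ only at $0$, so every component has dimension at most $a$.

(b) For $x,y\in C$, the space $\operatorname{Fix}x\cap\operatorname{Fix}y=\operatorname{Fix}x\cap\operatorname{Fix}(x^{-1}y)$ is a flat of $\operatorname{Fix}x$. It remains to show that every flat $X$ of $\operatorname{Fix}x$ belongs to $P$.

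Put $X'=\operatorname{Fix}G_X$, so that $X=\operatorname{Fix}x\cap X'$. Since $x$ normalises $G_X$, it preserves $X'$ and its $G_X$-stable complement. By Lemma 2.1 there is $h\in G_X$ such that $xh$ fixes no nonzero vector of that complement. Then $\operatorname{Fix}(xh)=X$. ∎

Thus $P$ has a least element, and dimensions increase in steps of one along every maximal chain.

We shall also use two results of Springer [S]. The group $G$ is transitive on $\mathcal E$. If $\gamma=1$, then $a$ is the number of degrees of $G$ divisible by the order of $\zeta$.

## 3. Proof of Theorem A

We use the following theorem, which needs no hypothesis on the singularities or on reducedness.

**Hamm's theorem** [H]. *If a germ of an analytic set at $0\in\mathbb C^N$ is the zero set of $k$ holomorphic functions, then its intersection with a small sphere about $0$ is $(N-k-2)$-connected.*

Fix $X\in P$, and put $m=a-\dim X$ and $Q=\{Y\in P:Y\supsetneq X\}$. The order complex $|Q|$ has dimension $m-1$. We claim that it is $(m-2)$-connected. We may assume $m\geq1$.

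Choose a complement $T$ to $X$ in $V$. Choose $v\in X$ lying only in those members of $\mathcal E$ that contain $X$. For small $u\in T$, we have $v+u\in Z$ if and only if $u$ belongs to
$$Z_X=\bigcup_{Y\in Q}(Y\cap T).$$
So the germ of $Z_X$ is defined by $n-a$ equations in $T$. By Hamm's theorem, the intersection $\Lambda$ of the cone $Z_X$ with the unit sphere is $(m-2)$-connected.

We show that $|Q|$ is a homotopy retract of $\Lambda$, by an argument in the spirit of Ziegler and Živaljević [ZZ]. Choose a linear form $\ell$ on $T$ that is nonzero on every $Y\cap T$ with $Y\in Q$. Choose $v_Y\in Y\cap T$ with $\ell(v_Y)=1$. Extend $Y\mapsto v_Y$ affinely over simplices. The image avoids $0$, so radial projection gives a map $s:|Q|\to\Lambda$ with $s(|Q_{\le Y}|)\subset Y$.

Triangulate $\Lambda$ so that every $Y\cap\Lambda$ is a subcomplex. Each simplex lies in a smallest $Y\in Q$, and $|Q_{\le Y}|$ is a cone. The carrier lemma [B, Lemma 10.1] gives a map $r:\Lambda\to|Q|$ with $r(Y\cap\Lambda)\subset|Q_{\le Y}|$.

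Both $rs$ and the identity send a simplex with top element $Y$ into the cone $|Q_{\le Y}|$. By the same lemma they are homotopic. This proves the claim.

The link of a nonempty chain in $P$ is a join of complexes of three kinds:

* the part below the chain, which is empty or a cone;
* open intervals of geometric lattices;
* a complex $|Q|$ as above.

Each is $(d-1)$-connected, where $d$ is its dimension, and joins preserve this property. The link of the empty chain is the cone $|P|$. ∎

**Corollary 3.1.** *For every finite complex reflection group $G$, the poset of all cosets of parabolic subgroups is homotopy Cohen–Macaulay.*

*Proof.* Apply Theorem A to $G\times G$ acting on $V\oplus V$, with $\gamma$ exchanging the summands and $\zeta=1$. The eigenspaces are the graphs $\{(u,hu):u\in X\}$ with $h\in G$ and $X\in\mathcal L(V)$. Sending this graph to $hG_X$ is an anti-isomorphism for inclusion. ∎

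## 4. Tools for shelling

Call a family of finite sets *$r$-shellable* if it is a disjoint union of Boolean intervals $[R_1,F_1],\dots,[R_m,F_m]$, where $m\ge0$, all $|F_j|=r$, and $R_j\not\subset F_i$ for $i<j$. For a simplicial complex this is the usual pure shellability. Two rules follow directly from the definition.

* **Join.** If $\Sigma$ is $r$-shellable and $\mathcal T$ is $t$-shellable, on disjoint ground sets, then $\Sigma*\mathcal T=\{\sigma\cup\tau:\sigma\in\Sigma,\ \tau\in\mathcal T\}$ is $(r+t)$-shellable. Order the pairs of intervals lexicographically.
* **Concatenation.** Suppose a family is partitioned into a sequence of $r$-shellable blocks, and no member of a later block is a subset of a member of an earlier block. Then the family is $r$-shellable.

### Good orders

Two subspaces of equal dimension are *adjacent* if they meet in a hyperplane of each. A total order on a family of subspaces of equal dimension is *good* if, whenever $E'<E$, some $E''<E$ is adjacent to $E$ and contains $E\cap E'$.

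A chain *lies in* $Y$ if all its members are contained in $Y$. The empty chain lies in every subspace. Let $X\subset Y$ be in $P$, and let $D\subset[X,Y]$ be a set of hyperplanes of $Y$. Write $N(X,Y;D)$ for the family of chains of $[X,Y]$ that lie in no member of $D$. The definition of a good order gives:

(★) Let $Y_1<\dots<Y_m$ be a good order on some members of $P$ containing $X$. The chains of $[X,Y_j]$ lying in no earlier $Y_i$ form the family $N(X,Y_j;D_j)$, where $D_j$ consists of those $Y_i\cap Y_j$, $i<j$, that are hyperplanes of $Y_j$.

**Lemma 4.1.** *$N(X,Y;D)$ is $(\dim Y-\dim X+1)$-shellable.*

*Proof.* This is the standard shelling of a geometric lattice. The case $X=Y$ is clear. Otherwise, list the hyperplanes $Y_1,\dots,Y_m$ of $Y$ that belong to $[X,Y]$, with those in $D$ first. This order is good. The families $\Sigma_j=N(X,Y_j;D_j)$ of (★) are shellable by induction. Concatenate the families $\Sigma_j*\{\{Y\}\}$ for $Y_j\in D$ and $\Sigma_j*\{\varnothing,\{Y\}\}$ for $Y_j\notin D$. ∎

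**Lemma 4.2.** *If $\mathcal E$ has a good order, then $\widehat{\mathcal S_\zeta(\gamma G)}$ is CL-shellable.*

*Proof.* By [BW, Theorem 3.2] it suffices to find a recursive atom ordering. The atoms are the members of $\mathcal E$. The interval above each atom is a semimodular lattice, so all its atom orderings are recursive [BW, Theorem 5.1]. The remaining condition on a recursive atom ordering holds because the order is good. ∎

**Lemma 4.3.** *Let $f$ be a real function on a family $\mathcal A$ of subspaces of equal dimension, and suppose each fibre of $f$ has a good order. Suppose that whenever $f(E')<f(E)$, there is a reflection $s\in GL(V)$ fixing $E\cap E'$ pointwise, with $sE\in\mathcal A$ and $f(sE)<f(E)$. Then ordering by $f$, and then within fibres, is good.*

*Proof.* The space $sE$ differs from $E$ and contains $E\cap\operatorname{Fix}s$. So it is adjacent to $E$ and contains $E\cap E'$. ∎

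### Attaching several eigenspaces at once

The next proposition is the main tool for $(E_8,i)$. It interleaves the chains of several maximal eigenspaces.

**Proposition 4.4.** *Assume $V^G=0$. Let $L\in P$ be a line, and let $\mathcal A\subset\mathcal E$ be a nonempty family of spaces containing $L$. Let $Y_1,\dots,Y_m$ be all the $(a-1)$-dimensional flats of members of $\mathcal A$ that do not contain $L$. Suppose that:*

1. *each member of $\mathcal A$ comes first in some good order on $\mathcal A$;*
2. *the order $Y_1<\dots<Y_m$ is good.*

*Then, for $0\le k\le m$, the family $\mathcal R$ of chains lying in a member of $\mathcal A$ but in none of $Y_1,\dots,Y_k$ is $(a+1)$-shellable.*

*Proof.* Call a flat of a member of $\mathcal A$ *vertical* if it contains $L$, and *horizontal* otherwise. Every horizontal flat is contained in some $Y_j$, since one of the hyperplanes defining it does not contain $L$. Write each chain as $\sigma\cup\tau$, with $\sigma$ horizontal and $\tau$ vertical. Then $\sigma$ is below $\tau$.

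Let $\Sigma_j$ be the family of chains lying in $Y_j$ and in no earlier $Y_i$. Put $\mathcal R_j=\{\sigma\cup\tau\in\mathcal R:\sigma\in\Sigma_j\}$. By concatenation it suffices to shell each $\mathcal R_j$. A chain $\sigma\cup\tau$ with $\sigma\in\Sigma_j$ belongs to $\mathcal R$ exactly when $\tau\neq\varnothing$ or $j>k$.

Fix $j$, and put $Y=Y_j$ and $E=Y\oplus L\in\mathcal A$. By (★), $\Sigma_j=N(0,Y;D)$ for some $D$. For $X\in[L,E]$, the flat $X\cap Y$ is a hyperplane of $X$. Let $\Sigma^X$ be the family of members of $\Sigma_j$ lying in $X\cap Y$.

If $X\cap Y$ is contained in a member of $D$, then $\Sigma^X$ is empty. Otherwise each member of $D$ meets $X\cap Y$ in a hyperplane, and $\Sigma^X$ has the form $N(0,X\cap Y;D')$. In either case $\Sigma^X$ is $(\dim X)$-shellable.

We partition $\mathcal R_j$ into inner and outer blocks, indexed by $X\in[L,E]$.

*Inner blocks.* The block $\mathcal I_X$ consists of the chains for which $\tau$ lies in $E$ and has least element $X$. If $j>k$, we also put the chains with $\tau=\varnothing$ in $\mathcal I_E$.

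Thus $\mathcal I_X=\Sigma^X*\mathcal T_X$, where $\mathcal T_X$ is the family of chains of $[X,E]$ having $X$ as a member, except that $\mathcal T_E=\{\varnothing,\{E\}\}$ if $j>k$. The family $\mathcal T_X$ is $(a-\dim X+1)$-shellable. This is clear in the exceptional case. In the other cases, add $X$ to each $R_i$ in a shelling of $N(X,E;\varnothing)$. So $\mathcal I_X$ is $(a+1)$-shellable.

*Outer blocks.* The block $\mathcal O_X$ consists of the chains for which $\tau$ does not lie in $E$, and $X$ is the smallest member of $[L,E]$ in which $\sigma$ lies. Every $X^*\in\tau$ then contains $X$, because $\sigma$ lies in $X^*\cap E\in[L,E]$. Hence $\mathcal O_X=\Sigma'_X*\mathcal T'_X$, with the following factors.

* $\Sigma'_X$ is obtained from $\Sigma^X$ by removing the chains that lie in $X'\cap Y$ for some $X'\in[L,X]$ of codimension one in $X$. These spaces are hyperplanes of $X\cap Y$. So $\Sigma'_X$ is $(\dim X)$-shellable by Lemma 4.1.
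* $\mathcal T'_X$ consists of the vertical chains that do not lie in $E$ and whose members all contain $X$. Take a good order on $\mathcal A$ beginning with $E$. Its restriction $E=E_1<E_2<\cdots$ to the members containing $X$ is still good. By (★), $\mathcal T'_X$ is the concatenation of the families $N(X,E_t;D_t)$ for $t\ge2$. So it is $(a-\dim X+1)$-shellable.

Thus $\mathcal O_X$ is $(a+1)$-shellable.

List the inner blocks by decreasing $\dim X$, and then the outer blocks by increasing $\dim X$. Consider passing to a subchain within $\mathcal R_j$. For an inner chain, the least element of $\tau$ can only grow, or else $\tau$ becomes empty. For an outer chain, either the subchain is inner or its index $X$ can only shrink. So the subchain belongs to the same block or an earlier one, and concatenation applies. ∎

### Products

We include a proof of the following standard kind of product statement, in the form we need.

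**Lemma 4.5.** *If two pure posets have least elements and shellable order complexes, then their product has a shellable order complex.*

*Proof.* Take shellings $[R_i,F_i]$ and $[S_k,F'_k]$. The least element belongs to every facet, and hence to no $R_i$ or $S_k$. Sort the chains of the product lexicographically by the pair of intervals containing their projections. It suffices to shell the family $\mathcal R$ of chains in a grid $\{0,\dots,m\}\times\{0,\dots,l\}$ whose projections contain given sets $R$ and $S$, neither containing $0$. Exchanging the factors if necessary, assume that $l\in S$ implies $m\in R$.

Maximal chains are lattice paths $c$. The usual shelling of the grid has intervals $[\rho(c),c]$, where $\rho(c)$ is the set of points at which a step $(1,0)$ is followed by a step $(0,1)$. Enlarge $\rho(c)$ to $\rho'(c)$ by adding each point that is the only point of $c$ with first coordinate $r$, for some $r\in R$, or with second coordinate $s$, for some $s\in S$. If $\rho'(c)\in\mathcal R$, then $[\rho(c),c]\cap\mathcal R=[\rho'(c),c]$, which proves the lemma.

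For $r\in R$, the first point of $c$ with first coordinate $r$ is the only such point or belongs to $\rho(c)$. For $s\in S$, the last point with second coordinate $s$ is the only such point or is entered by a step $(1,0)$. In the latter case it belongs to $\rho(c)$ if $s<l$. If $s=l$, it is the only point with first coordinate $m\in R$. So $\rho'(c)\in\mathcal R$. ∎

## 5. Good orders in type $E$

In this section and the next, $G=W$ is the Weyl group of a simply laced root system $\Phi\subset\mathbb R^n$, and $\gamma=1$. Roots have squared length $2$, and $s_\delta$ is the reflection in $\delta$. The inner product is extended bilinearly to $V=\mathbb C^n$. Fix a generic $p\in\mathbb R^n$. In particular, $(\cdot,p)$ is injective on $\Phi$ and nonzero on every root.

**Lemma 5.1.** *Let $K$ be a finite real reflection group with root system $\Psi$, and let $v'\in Kv$.*

(a) *If $v'\ne v$, some $\delta\in\Psi$ satisfies $(\delta,v)<0<(\delta,v')$.*

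(b) *$v'-v$ is a nonnegative combination of roots $\delta\in\Psi$ with $(\delta,v)<0$.*

(c) *If $(v',p)<(v,p)$, some reflection $s\in K$ satisfies $(sv,p)<(v,p)$.*

*Proof.* If there is no $\delta$ as in (a), then $v$ and $v'$ lie in one closed chamber, so they are equal. For $\delta$ as in (a), $v'-s_\delta v'$ is a positive multiple of $\delta$, and $s_\delta v'$ is closer to $v$ than $v'$ is. Induction gives (b). In (c), one of the roots from (b) has $(\delta,p)<0$; take $s=s_\delta$. ∎

**Proposition 5.2.** *If $\zeta=-1$, then $\mathcal E$ has a good order.*

*Proof.* The eigenspaces are defined over $\mathbb R$, so we work in $\mathbb R^n$. Let $q_E$ be the orthogonal projection of $p$ on $E$, and put $f(E)=|p-q_E|$. As $p$ is generic, $f$ is injective and $q_E$ lies in no other member of $\mathcal E$.

Let $X\in P$ and $K=W_X$. Call $E\supset X$ *locally minimal* if $f(sE)\ge f(E)$ for all reflections $s\in K$. The member containing $X$ with the least value of $f$ is locally minimal. By Lemma 4.3, it suffices to show that no other member is.

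Let $\Gamma$ be the closed $K$-chamber containing $p$. The elements of $C=-W$ fixing $X$ pointwise form a coset of $K$ and normalise $K$. One of them, say $y$, therefore preserves $\Gamma$. Choose $E_0\in\mathcal E$ containing $\operatorname{Fix}y$.

Suppose $E=\operatorname{Fix}x$ is locally minimal. Then $|p-sq_E|\ge|p-q_E|$ for all reflections $s\in K$, so $q_E\in\Gamma$. As $y\in Kx$, we get $yq_E\in Kq_E\cap\Gamma=\{q_E\}$. Hence $q_E\in E_0$, and $E=E_0$. ∎

Let $\omega$ be a primitive cube root of unity. In the next proposition $\Phi$ need not span $\mathbb R^n$.

**Proposition 5.3.** *The family $\mathcal A(\Phi)$ of spaces $E_w=V(w,\omega)$, where $w\in W$ and $1+w+w^2=0$, has a good order.*

*Proof.* Use induction on $n$. We may assume that $n>0$ and the family is nonempty. The space $E_w$ determines $w$. Fix a root $\alpha$ and put $f(E_w)=(w\alpha,p)$.

Given $w$, put $\beta=w\alpha$ and $\eta=w^2\alpha=-\alpha-\beta$. These roots span a plane $\Pi$ of type $A_2$. On $\Pi$, the element $w$ agrees with a rotation $\rho\in W(\Phi\cap\Pi)$, so $w\rho^{-1}\in W(\Phi\cap\Pi^\perp)$. The fibre of $f$ through $E_w$ is therefore obtained by adding the line $V(\rho,\omega)$ to the members of $\mathcal A(\Phi\cap\Pi^\perp)$, formed in $\Pi^\perp$. It has a good order by induction.

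Now suppose $\beta'=w'\alpha$ satisfies $(\beta',p)<(\beta,p)$. Put $X=E_w\cap E_{w'}$ and $K=W_X$. The root system $\Psi=\Phi\cap X^\perp$ of $K$ is $w$-stable. Call $sws\alpha-\beta$ a *move* if $s$ is a reflection in $K$. Since $sE_w=E_{sws}$, Lemma 4.3 applies once we show that $\beta'-\beta$ is a nonnegative combination of moves.

The following vectors are moves:

1. any $\delta\in\Psi$ with $(\delta,\alpha)=0$ and $(\delta,\beta)=-1$, using $s=s_\delta$;
2. $\eta-\beta$, provided $\alpha\in\Psi$, using $s=s_\alpha$.

Since $w'w^{-1}\in K$, we have $\beta'\in K\beta$. Lemma 5.1 gives $\beta'-\beta=\sum c_\delta\delta$, with $c_\delta>0$, $\delta\in\Psi$ and $(\delta,\beta)<0$. As $(\beta,\alpha)=(\beta',\alpha)=-1$, we also have $\sum c_\delta(\delta,\alpha)=0$.

If $\alpha\notin\Psi$, then $\beta,\eta\notin\Psi$. Each $\delta$ in the sum then has $(\delta,\beta)=-1$ and $(\delta,\alpha)=1-(\delta,\eta)\ge0$. So all the $(\delta,\alpha)$ vanish, and each $\delta$ is a move.

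If $\alpha\in\Psi$, write $\beta'-\beta=\sum c_\delta\delta^*$, where $\delta^*=\delta+(\delta,\alpha)\eta$. When $\delta\in\Pi$, it is one of $\alpha,-\beta,\eta$, and $\delta^*$ is $\eta-\beta$ or $0$. Otherwise the inner products of $\delta$ with $(\alpha,\beta,\eta)$ are $(0,-1,1)$ or $(1,-1,0)$. In the first case $\delta^*=\delta$ is a move. In the second,
$$\delta^*=\delta+\eta=(-w\delta)+(\eta-w^2\delta).$$
The inner products of $w\delta$ and $w^2\delta$ with $(\alpha,\beta,\eta)$ are $(0,1,-1)$ and $(-1,0,1)$. So both summands are roots in $\Psi$, and both are moves of the first kind. ∎

**Corollary 5.4.** *If $W$ has type $E_6$, $E_7$ or $E_8$, and $(W,\zeta)\neq(E_8,\pm i)$, then $\mathcal E$ has a good order.*

*Proof.* If $a\le1$ or $a=n$, every order is good.

Suppose $a=2$. A reflection takes $E\in\mathcal E$ to itself or to an adjacent space, so by transitivity the adjacency graph is connected. Nonadjacent members meet in $0$. Hence any order with connected initial segments is good.

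The degrees are
$$E_6:2,5,6,8,9,12;\qquad E_7:2,6,8,10,12,14,18;\qquad E_8:2,8,12,14,18,20,24,30.$$
So $3\le a<n$ only when $\zeta$ has order $2$ or $3$ for $E_6$, order $3$ or $6$ for $E_7$, or order $3$, $4$ or $6$ for $E_8$. In types $E_7$ and $E_8$ we have $-1\in W$, so order $6$ reduces to order $3$. Order $2$ is Proposition 5.2. For order $3$ in types $E_6$ and $E_8$ we have $a=n/2$, so $\mathcal E=\mathcal A(\Phi)$.

It remains to treat $(E_7,\omega)$, where $a=3$. There are 28 pairs $\pm\lambda$ of minuscule weights. The stabiliser $W_\lambda$ has type $E_6$ and has three-dimensional $\omega$-eigenspaces. By transitivity, each $E\in\mathcal E$ arises in this way, and it does so for a unique pair, determined by $E+\overline E=\lambda^\perp$. Number the pairs arbitrarily, and let $f(E)$ be the number of this pair. The fibres have good orders by Proposition 5.3.

If $E$ and $E'$ belong to different pairs $\pm\lambda$ and $\pm\mu$, choose signs so that $\lambda-\mu$ is a root. Its reflection exchanges $\lambda$ and $\mu$, and it fixes $E\cap E'$ pointwise. Lemma 4.3 applies. ∎

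## 6. The case $(E_8,\pm i)$

**Proposition 6.1.** *The order complex of $\mathcal S_i(E_8)=\mathcal S_{-i}(E_8)$ is shellable.*

Here $a=4$, and the maximal eigenspaces are $E_J=V(J,i)$ for $J\in W$ with $J^2=-1$. Such a $J$ is skew-symmetric, so
$$(Ju,z)=-i(u,z)\qquad(u\in\mathbb R^8,\ z\in E_J).\tag{1}$$

Fix a root $\alpha$. For each root $\beta\perp\alpha$, define the *class* $\mathcal A_\beta=\{E_J:J\alpha=\beta\}$. Order the classes by increasing $(\beta,p)$. We attach them one at a time using Proposition 4.4.

### Step 1. A single class

The roots are $\pm e_j\pm e_k$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. The group $W$ is transitive on ordered pairs of orthogonal roots. So, given $\beta$, we may choose coordinates with
$$\alpha=e_7-e_8,\qquad\beta=e_7+e_8 .$$
Put $\Omega=\{\pm e_1,\dots,\pm e_6\}$. Let $B_6$ be the group of signed permutations of $e_1,\dots,e_6$, acting trivially on $e_7$ and $e_8$.

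If $J\alpha=\beta$, then $Je_7=e_8$ and $Je_8=-e_7$. On $\mathbb R^6$, the map $J$ preserves the root system $D_6$, so it is a signed permutation. Conversely, every signed permutation of $\mathbb R^8$ with square $-1$ has four minus signs, and so belongs to $W(D_8)\subset W$. Therefore
$$\mathcal A_\beta=\{L\oplus E:E\in\mathcal M_3\},\qquad L=\mathbb C(e_7-ie_8),$$
where $\mathcal M_t$ is the family of $i$-eigenspaces of signed permutations of $\mathbb R^{2t}$ with square $-1$. The line $L$ belongs to $P$, since it is cut out of $E_J$ by the roots of $D_6$.

Each $\mathcal M_t$ has a good order. To see this, apply Lemma 4.3 to an injective function of $Je_1$. Each fibre is a copy of $\mathcal M_{t-1}$ with a fixed line added. If $Je_1\ne J'e_1$, the reflection exchanging these vectors is a signed permutation and fixes $e_1$. By (1) it also fixes $E_J\cap E_{J'}$ pointwise, as required.

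The group $B_6$ is transitive on $\mathcal A_\beta$. So hypothesis 1 of Proposition 4.4 holds.

### Step 2. The horizontal hyperplanes

Call a three-dimensional flat of a member of $\mathcal A_\beta$ a *horizontal hyperplane* if it does not contain $L$. These are the spaces $Y=E_J\cap\delta^\perp$ with $\delta\in\Phi\setminus\mathbb R^6$.

The space $Y$ determines $E_J=Y\oplus L$. The real vectors orthogonal to $Y$ form the plane spanned by $\delta$ and $J\delta$, whose only roots are $\pm\delta$ and $\pm J\delta$. Exactly one of these four roots projects to $-\beta$, $-\beta/2$ or $-e_8$ in the $(e_7,e_8)$-plane. So horizontal hyperplanes correspond bijectively to pairs $(E_J,\delta)\in\mathcal A_\beta\times(\Phi_0\cup\Phi_1)$, where
$$\Phi_0=\{\delta\in\Phi:(\delta,\alpha)=0,\ (\delta,\beta)<0\},\qquad\Phi_1=\{x-e_8:x\in\Omega\}.$$

Call $Y$ *low* if $s_\delta E_J$, which also contains $Y$, belongs to an earlier class. That class is indexed by $s_\delta Js_\delta\alpha$.

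* If $\delta\in\Phi_0$, the index is $s_\delta\beta$. So $Y$ is low exactly when $(\delta,p)<0$.
* If $\delta=x-e_8$, put $y=-Jx$. The reflection $s_\delta$ exchanges $x$ and $e_8$, and the index is $s_\delta J(e_7-x)=x+y$. So $Y$ is low exactly when $(x+y,p)<(\beta,p)$.

**Claim 1.** *The horizontal hyperplanes have a good order in which the low ones come first.*

First consider the family $\mathcal Y$ of all $Y(J,x)=E_J\cap(x-e_8)^\perp$. With $y=-Jx$ and $\varepsilon>0$ small, put
$$u=(1+\varepsilon)x+y,\qquad f(Y(J,x))=(u,p).$$
The value of $f$ determines $x$ and $y$, and $Y$ is low exactly when $f(Y)<(\beta,p)$. Each fibre is a copy of $\mathcal M_2$ with a fixed line added, so it has a good order.

Let $Y=Y(J,x)$ and $Y'=Y(J',x')$, with $f(Y')<f(Y)$. For $z\in Y\cap Y'$, equation (1) gives
$$(x,z)=(e_8,z)=(x',z),\qquad(y,z)=i(e_8,z)=(y',z).$$
Let $K$ be the reflection subgroup of $B_6$ fixing $Y\cap Y'$ pointwise. Let $s_1$ be the reflection exchanging $x$ and $x'$, and $s_2$ the reflection exchanging $s_1y$ and $y'$. Either is taken to be the identity if its two vectors agree. Both lie in $K$, and $s_2$ fixes $x'$. Hence $u'=s_2s_1u\in Ku$.

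By Lemma 5.1(c), some reflection $s\in K$ has $(su,p)<(u,p)$. This says that $sY=Y(sJs,sx)$ satisfies $f(sY)<f(Y)$. By Lemma 4.3, $\mathcal Y$ has a good order with its low members first.

For $\delta\in\Phi_0$, put $\mathcal Y_\delta=\{E\cap\delta^\perp:E\in\mathcal A_\beta\}$. This family inherits a good order from $\mathcal A_\beta$, since $\delta^\perp$ is a complement to $L$. List the families $\mathcal Y_\delta$ with $(\delta,p)<0$, then $\mathcal Y$, and then the remaining $\mathcal Y_\delta$. The low hyperplanes come first.

Suppose $Y'=E'\cap\delta'^\perp$ belongs to an earlier family than $Y=E\cap\delta^\perp$. Then $E\cap\delta'^\perp$ belongs to that earlier family, is adjacent to $Y$, and contains $Y\cap Y'$. So the order is good, and Claim 1 is proved.

### Step 3. The intersection with earlier classes

**Claim 2.** *If $E_J\in\mathcal A_\beta$ and $E_{J'}$ belongs to an earlier class, then $X=E_J\cap E_{J'}$ is contained in a low hyperplane.*

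Let $U$ be the space of real vectors orthogonal to $X$. By (1), it is stable under $J$ and $J'$. Put $\beta'=J'\alpha$. Then $(\beta'-\beta,p)<0$ and $(\beta'-\beta,\alpha)=0$. Also $\beta'\in W_X\beta$, because $J'J^{-1}\in W_X$.

If some $\delta\in\Phi_0\cap U$ has $(\delta,p)<0$, then $E_J\cap\delta^\perp$ is the required hyperplane. Assume there is no such $\delta$. We shall find $x,y\in\Omega$ with
$$x\perp y,\qquad x-e_8\in U,\qquad y-e_7\in U,\qquad(x+y,p)<(\beta,p).\tag{2}$$
The roots having negative inner product with $\beta$ are the members of $\Phi_0$, the roots $x-e_8$, and the roots $y-e_7$. Their inner products with $\alpha$ are $0$, $1$ and $-1$ respectively.

*Case $\alpha\notin U$.* Then $\beta\notin U$. By Lemma 5.1(b) and $(\beta'-\beta,\alpha)=0$, the vector $\beta'-\beta$ is a nonnegative combination of members of $\Phi_0\cap U$ and of sums
$$(x-e_8)+(y-e_7)=x+y-\beta$$
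with both summands in $U$. One such sum has negative inner product with $p$. If $y=x$, the difference of its summands would give $\alpha\in U$. If $y=-x$, the sum would give $\beta\in U$. So (2) holds.

*Case $\alpha\in U$.* Then $\beta,\beta'\in U$. As $-\beta\in\Phi_0\cap U$, our assumption gives $(\beta,p)<0$. Hence $(\beta',p)<0$, so $\beta'\notin\Phi_0$, and $(\beta',\beta)\ge0$. If $(\beta',\beta)=1$, then $\beta'-\beta\in\Phi_0\cap U$, contrary to the assumption. Thus $\beta'\perp\beta$.

By Lemma 5.1(a), there is a root $\delta\in U$ with $(\delta,\beta)=-1$ and $(\delta,\beta')=1$. Then $\delta'=\beta'-\beta-\delta$ is a root in $U$, with $(\delta',\beta)=-1$ and $\delta'\perp\delta$. The roots $\delta$ and $\delta'$ are not both in $\Phi_0$, since $(\delta+\delta',p)<0$. As $(\delta+\delta',\alpha)=0$, they are $x-e_8$ and $y-e_7$ in some order. Again (2) holds.

Given (2), we have
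$$y+Jx=(y-e_7)+J(x-e_8)\in U.$$
Let $s\in B_6$ be the reflection exchanging $y$ and $-Jx$, or the identity if they agree. It fixes $x$, and it fixes $X$ pointwise. Then $J^*=sJs$ satisfies $E_{J^*}\in\mathcal A_\beta$, $X\subset E_{J^*}$ and $-J^*x=y$. So $X\subset Y(J^*,x)$, which is low. This proves Claim 2.

### Step 4. The shelling

Consider a chain lying in a member of $\mathcal A_\beta$. By Claim 2 and the definition of "low", it lies in a member of an earlier class if and only if it lies in a low hyperplane. By Step 1, Claim 1 and Proposition 4.4, the chains that first appear with $\mathcal A_\beta$ form a $5$-shellable family. Concatenating these families over all $\beta$ proves Proposition 6.1. ∎

## 7. Proof of Theorem B

Suppose first that $G$ is irreducible. Outside type $E$, the poset $\widehat{\mathcal S_\zeta(G)}$ is CL-shellable by [M, Theorem 1.1]. In type $E$ it is CL-shellable by Corollary 5.4 and Lemma 4.2, apart from the case $(E_8,\pm i)$. In that case the order complex is shellable by Proposition 6.1.

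In general, $\mathcal S_\zeta(G)$ is the product of the posets of the irreducible factors of $G$. Shellability follows from Lemma 4.5. Finally, $\widehat{\mathcal S_\zeta(G)}$ is CL-shellable whenever this holds for every irreducible factor [M, §3]. ∎
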